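\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthmx}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theintrothmx{#1}\introthmx}{\endintrothmx}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\vnten}{\mathbin{\bar\otimes}}
\newcommand{\rankone}[2]{|{#1}\rangle\langle{#2}|}

\begin{document}

\title{Quantum graphs of bounded degree: self-duality by polar decomposition}
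\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws studies quantum graphs over a von Neumann algebra $M$ with a weight $\varphi$ by means of projections $e\in M\vnten M^\op$. He shows that $e$ is integrable exactly when every element of the associated self-dual Hilbert module comes from a bounded operator on $L^2(M)$, and that these operators then give a Kraus representation of the quantum adjacency operator. We give a short proof, for arbitrary $M$ and $\varphi$, based on one polar decomposition. It needs neither automatic complete boundedness nor approximation by analytic elements. We also recover his description of complemented sub-bimodules, and his theorem that the adjacency operator generates the module.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{quantum graph} has an operator algebra in place of the algebra of functions on its vertices. Its edges can be recorded by an operator bimodule, as in the work of Weaver \cite{Weaver} and of Duan, Severini and Winter \cite{DSW}, or by a projection or an adjacency operator, as in the work of Musto, Reutter and Verdon \cite{MRV}. These descriptions agree in finite dimensions. For infinite direct sums of matrix algebras, Wasilewski \cite{Was} compared them using the operator-valued weight $\varphi^{-1}$, and related \emph{bounded degree} to self-duality of the bimodule.

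Daws \cite{Daws} extended this comparison to any von Neumann algebra $M$ with any normal faithful semifinite (nfs) weight $\varphi$, acting on $H=L^2(M,\varphi)$. The ideal $\mf n_{\varphi^{-1}}\subseteq\mc B(H)$ embeds, by a map $\alpha\mapsto\hat\alpha$, in the Hilbert $M'$-module $E=\mc B_{M'}(H,HS(H))$. A projection $e\in M\vnten M^\op$, with image $V\subseteq HS(H)$, determines
\[ eE=\mc B_{M'}(H,V) \qquad\text{and}\qquad S=\{\alpha\in\mf n_{\varphi^{-1}} : \im\hat\alpha\subseteq V\}. \]
It is called \emph{integrable} if $(\id\otimes\varphi^\op)(e)$ is bounded, and it then has a quantum adjacency operator $A\colon M\to M$. Our main purpose is a short proof of the following pair of results, which are \cite[Theorems~6.15 and~6.10]{Daws}.

\begin{introthm}{\ref{thm:main}}
The map $S\to eE$, $\alpha\mapsto\hat\alpha$, is onto precisely when $e$ is integrable.
\end{introthm}

\begin{introthm}{\ref{thm:kraus}}
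If $e$ is integrable, then every orthogonal basis of $eE$ has the form $(\hat\alpha_i)$ with $\alpha_i\in S$, and $A(x)=\sum_i\alpha_ix\alpha_i^*$ for all $x\in M$.
\end{introthm}

The hard implication is that surjectivity forces integrability. The only earlier proof we know is that of \cite[Section~6.1]{Daws}. There the inverse map is shown to be bounded, and then completely bounded, by adapting an argument of Smith \cite{Smith}. This bound is applied to rows taken from an orthogonal basis, giving convergence of the Kraus series. Integrability is finally recovered from the resulting completely positive map, using an approximate identity of analytic elements.

We instead use surjectivity on a single element of $eE$ for each $\xi\in H$: the partial isometry in the polar decomposition of $\eta\mapsto e(\xi\otimes\eta)$. This shows at once that $(\omega_{\xi,\xi}\otimes\id)(e)$ has finite weight. The same polar decomposition defines an operator $W$, and the two theorems come down to the formulae
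\[ \alpha=W^*\hat\alpha, \qquad A(x)=W^*(1\otimes x)W. \]
Exchanging the legs of $e$ gives a second operator $Z$, and $W^*Z$ turns out to be the adjacency operator on $H$. This yields \cite[Theorem~6.22]{Daws}, together with the existence of the operator $A_0$ which it concerns.

\begin{introthm}{\ref{thm:generate}}
If $(\id\otimes\varphi^\op)(e)$ and $(\varphi\otimes\id)(e)$ are both bounded, then $A$ induces a bounded operator $A_0$ on $H$. This operator lies in $S$, and the $M'$-bimodule it generates has weak$^*$-dense image in $eE$.
\end{introthm}

The remaining theorem in the introduction of \cite{Daws}, which matches projections with complemented sub-bimodules of $E$, is Theorem~\ref{thm:bijection} below.

No result of \cite{Daws} is assumed, but we owe to it the framework and two identities: \eqref{eq:hat} and \eqref{eq:W} below are \cite[Proposition~6.8 and Lemma~6.2]{Daws}. They are proved there using analytic elements for the modular group, and here from the description of bounded vectors. The operator $W$ is an instance of the GNS map for slice weights studied by Kustermans and Vaes \cite[Section~3]{KV}. Polar decomposition in self-dual modules goes back to Paschke \cite{Paschke} and Rieffel \cite{Rieffel}, and \cite[Proposition~6.9]{Daws} uses it to produce a Kraus operator from an integrable element. What we add is the choice of test element, the resulting construction of $W$, and the factorisation $A_0=W^*Z$ in this generality.

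\subsection{Background and notation}

Inner products $(\xi|\eta)$ are linear in $\eta$, and $\omega_{\xi,\eta}(x)=(\xi|x\eta)$. Let $\Lambda\colon\mf n_\varphi\to H$ be the GNS map, $J$ the modular conjugation and $\nabla$ the modular operator. The commutant carries the weight $\varphi'(y)=\varphi(JyJ)$, with $\mf n_{\varphi'}=J\mf n_\varphi J$ and GNS map $\Lambda'(JaJ)=J\Lambda(a)$. We fix an orthonormal basis $(\delta_k)$ of $H$, which need not be countable.

Besides textbook facts about von Neumann algebras and about tensor products of algebras and weights \cite{Tak}, we use two classical results.

\begin{description}
\item[(B) Bounded vectors] \cite[Chapters~VI and~VII]{Tak}. We have
\[ y\Lambda(b)=b\Lambda'(y)\qquad(b\in\mf n_\varphi,\ y\in\mf n_{\varphi'}). \]
Conversely, suppose that $y\in\mc B(H)$ and $\zeta\in H$ satisfy $y\Lambda(b)=b\zeta$ for all $b\in\mf n_\varphi\cap\mf n_\varphi^*$. Then $y\in\mf n_{\varphi'}\subseteq M'$ and $\zeta=\Lambda'(y)$. The same holds with $(M,\varphi,\Lambda)$ and $(M',\varphi',\Lambda')$ exchanged.

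\item[(C) The inverse weight] \cite[Corollary~16 and its proof]{Connes}; see also \cite{Haagerup} and \cite[Section~IX.4]{Tak}. The nfs operator-valued weight $\varphi^{-1}$ from $\mc B(H)$ to $M'$ satisfies
\[ \varphi^{-1}\big(\rankone{\Lambda'(y)}{\Lambda'(y)}\big)=yy^*\qquad(y\in\mf n_{\varphi'}), \]
and the density of $\varphi'\circ\varphi^{-1}$ with respect to $\Tr$ is the spatial derivative $d\varphi'/d\varphi$.
\end{description}

Here $d\varphi'/d\varphi=\nabla^{-1}$. Indeed, the form defining the spatial derivative is $\Lambda'(y)\mapsto\varphi'(yy^*)=\|\nabla^{-1/2}\Lambda'(y)\|^2$ on $\Lambda'(\mf n_{\varphi'}\cap\mf n_{\varphi'}^*)$, and this is the usual core for $\nabla^{-1/2}$.

\section{Hilbert modules}

We first recall the definitions from \cite[Section~5]{Daws}. The algebra $M'$ acts on the right of $H$ by $\xi\cdot y=Jy^*J\xi$, and on both sides of the Hilbert--Schmidt operators $HS(H)$ by composition. The space $E$, there called $E_{\varphi^{-1}}$, consists of the bounded right module maps $H\to HS(H)$.

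Throughout, we identify $HS(H)$ with $H\otimes H$ by the unitary
\[ \rankone{\xi}{\eta}\mapsto\xi\otimes J\eta. \]
It carries the map $s\mapsto xsz$ to $x\otimes Jz^*J$. Thus $M\vnten M^\op$ becomes $M\vnten M'$, the weight $\varphi^\op$ becomes $\varphi'$, and
\[ E=\{t\in\mc B(H,H\otimes H) : tx=(1\otimes x)t\ \ (x\in M)\}. \]
The inner product of $s,t\in E$ is $s^*t\in M'$, and $y\in M'$ acts on the two sides by $(y\otimes1)t$ and $ty$. For $\xi\in H$ define $L_\xi\in E$ by $L_\xi\eta=\xi\otimes\eta$.

\begin{theorem}[{\cite[Theorem~5.13]{Daws}}]\label{thm:bijection}
The maps $e\mapsto\im e$ and $e\mapsto eE$ are bijections from the projections of $M\vnten M'$ onto, respectively, the closed $M'$-bimodules in $HS(H)$ and the complemented $M'$-sub-bimodules of $E$.
\end{theorem}
\begin{proof}
A closed subspace is an $M'$-bimodule when it is invariant under $M'\otimes1$ and $1\otimes M$. This says that its projection lies in $(M'\vnten M)'=M\vnten M'$.

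For such a projection, $eE$ is a sub-bimodule with orthogonal complement $(1-e)E$. It determines $e$, because the images of the maps $eL_\xi$ span a dense subspace of $\im e$. Conversely, let $F$ be a sub-bimodule with $E=F\oplus F^\perp$, and let $e$ project onto the closed span of the images of the members of $F$. This space is invariant under $M'\otimes1$ and $1\otimes M$, so $e\in M\vnten M'$. As $e$ fixes each member of $F$ and annihilates $F^\perp$, we have $eE=F$.
\end{proof}

Next we recall the map $\alpha\mapsto\hat\alpha$. By (C) and monotone convergence, $\varphi'(\varphi^{-1}(z^*z))=\sum_k\|\nabla^{-1/2}z^*\delta_k\|^2$ for $z\in\mc B(H)$, where a vector outside the domain contributes $\infty$. If the sum is finite, it is the squared Hilbert--Schmidt norm of $\sum_k\rankone{\delta_k}{\nabla^{-1/2}z^*\delta_k}$, which is the closure of $z\nabla^{-1/2}$. Now let $\alpha\in\mf n_{\varphi^{-1}}$, meaning that $\varphi^{-1}(\alpha^*\alpha)$ is bounded. For $z=\alpha y$ with $y\in\mf n_{\varphi'}$, the sum equals $\varphi'(y^*\varphi^{-1}(\alpha^*\alpha)y)\leq\|\varphi^{-1}(\alpha^*\alpha)\|\,\|\Lambda'(y)\|^2$. So there is a bounded operator $\hat\alpha\colon H\to HS(H)$ with
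\[ \hat\alpha\Lambda'(y)=\text{the closure of }\alpha y\nabla^{-1/2}\qquad(y\in\mf n_{\varphi'}). \]
After the next lemma we shall have no further need of $\nabla$ or of (C).

\begin{lemma}\label{lem:hat}
Let $\alpha\in\mc B(H)$ and $t\in\mc B(H,H\otimes H)$. Then $\alpha\in\mf n_{\varphi^{-1}}$ with $\hat\alpha=t$ if and only if
\begin{equation}\label{eq:hat}
t^*(\xi\otimes\Lambda(b))=b\alpha^*\xi\qquad(\xi\in H,\ b\in\mf n_\varphi).
\end{equation}
In this case $t\in E$, and $t^*L_\xi\in\mf n_{\varphi'}$ with $\Lambda'(t^*L_\xi)=\alpha^*\xi$ for every $\xi\in H$.
\end{lemma}
\begin{proof}
Suppose first that \eqref{eq:hat} holds just for $b\in\mf n_\varphi\cap\mf n_\varphi^*$. By (B), $t^*L_\xi\in\mf n_{\varphi'}$ and $\Lambda'(t^*L_\xi)=\alpha^*\xi$, and so \eqref{eq:hat} holds for all $b\in\mf n_\varphi$. Also $t\in E$, since each $t^*L_\xi$ commutes with $M$.

Let $t=\hat\alpha$ and $b\in\mf n_\varphi\cap\mf n_\varphi^*$. The vector $\xi\otimes\Lambda(b)$ is the operator $\rankone{\xi}{J\Lambda(b)}$, and $\nabla^{-1/2}J\Lambda(b)=\Lambda(b^*)$. Hence, for $y\in\mf n_{\varphi'}$,
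\[ \big(\hat\alpha\Lambda'(y)\,\big|\,\xi\otimes\Lambda(b)\big)
=(\alpha y\Lambda(b^*)|\xi)=(\alpha b^*\Lambda'(y)|\xi)=(\Lambda'(y)|b\alpha^*\xi), \]
which gives \eqref{eq:hat}.

Conversely, assume \eqref{eq:hat}, so that $\alpha^*\delta_k=\Lambda'(t^*L_{\delta_k})$. By normality and (C),
\[ \varphi^{-1}(\alpha^*\alpha)=\sum_k\varphi^{-1}\big(\rankone{\alpha^*\delta_k}{\alpha^*\delta_k}\big)
=\sum_k t^*L_{\delta_k}L_{\delta_k}^*t=t^*t. \]
Thus $\alpha\in\mf n_{\varphi^{-1}}$. Both $\hat\alpha$ and $t$ satisfy \eqref{eq:hat}, so they are equal.
\end{proof}

In particular $\hat\alpha$ determines $\alpha$. Substituting in \eqref{eq:hat} also shows that $\mf n_{\varphi^{-1}}$ is an $M'$-bimodule, with
\begin{equation}\label{eq:bimod}
\widehat{x\alpha y}=(x\otimes1)\hat\alpha y\qquad(x,y\in M').
\end{equation}

\section{Completely positive maps}

Fix a projection $e\in M\vnten M'$ with image $V$, and put $S=\{\alpha\in\mf n_{\varphi^{-1}}:\hat\alpha\in eE\}$. The slice $(\id\otimes\varphi')(e)$ is the map $\omega\mapsto\varphi'((\omega\otimes\id)(e))$ on $M_*^+$. Every such $\omega$ is of the form $\omega_{\xi,\xi}$, and $(\omega_{\xi,\xi}\otimes\id)(e)=L_\xi^*eL_\xi$. So $e$ is integrable exactly when there is a constant $C$ with
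\[ \varphi'(L_\xi^*eL_\xi)\leq C\|\xi\|^2\qquad(\xi\in H). \]

\subsection{Self-dual modules}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(a)]
\item $e$ is integrable;
\item $\varphi'(L_\xi^*eL_\xi)<\infty$ for every $\xi\in H$;
\item there is a bounded operator $W\colon H\to H\otimes H$ with
\begin{equation}\label{eq:W}
(1\otimes b)W\xi=e(\xi\otimes\Lambda(b))\qquad(\xi\in H,\ b\in\mf n_\varphi);
\end{equation}
\item the map $S\to eE$, $\alpha\mapsto\hat\alpha$, is surjective.
\end{enumerate}
When they hold, $W$ is unique, and the inverse of the map in (d) is $t\mapsto W^*t$.
\end{theorem}
\begin{proof}
For $\xi\in H$ take the polar decomposition $eL_\xi=u_\xi h_\xi$. Since $eL_\xi$ intertwines two $*$-representations of $M$, so does $u_\xi$, and $h_\xi\in M'$. The image of $u_\xi$ lies in $V$, so $u_\xi\in eE$, and
\begin{equation}\label{eq:polar}
h_\xi^2=L_\xi^*eL_\xi,\qquad h_\xi=u_\xi^*eL_\xi=u_\xi^*L_\xi.
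\end{equation}
Thus (b) says that $h_\xi\in\mf n_{\varphi'}$ for every $\xi$. Clearly (a) implies (b).

(d)$\Rightarrow$(b). By hypothesis $u_\xi=\hat\alpha$ for some $\alpha$. So $h_\xi=u_\xi^*L_\xi\in\mf n_{\varphi'}$ by Lemma~\ref{lem:hat}.

(b)$\Rightarrow$(c) and (a). Put $W\xi=u_\xi\Lambda'(h_\xi)$. For $b\in\mf n_\varphi$, (B) gives
\[ (1\otimes b)W\xi=u_\xi b\Lambda'(h_\xi)=u_\xi h_\xi\Lambda(b)=e(\xi\otimes\Lambda(b)). \]
As $\mf n_\varphi$ is weak$^*$-dense in $M$, these equations determine the vector $W\xi$. The graph of $W$ is therefore
\[ \{(\xi,\zeta) : (1\otimes b)\zeta=e(\xi\otimes\Lambda(b))\ \ (b\in\mf n_\varphi)\}, \]
which is a closed linear subspace. So $W$ is linear, and is bounded by the Closed Graph Theorem. This proves (c) and uniqueness. Since $u_\xi^*u_\xi\Lambda'(h_\xi)=\Lambda'(u_\xi^*u_\xi h_\xi)=\Lambda'(h_\xi)$, we also have
\[ \varphi'(L_\xi^*eL_\xi)=\|\Lambda'(h_\xi)\|^2=\|W\xi\|^2, \]
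which proves (a), with $(\id\otimes\varphi')(e)=W^*W$.

(c)$\Rightarrow$(d). For $t\in eE$, $\xi\in H$ and $b\in\mf n_\varphi$,
\[ t^*(\xi\otimes\Lambda(b))=t^*e(\xi\otimes\Lambda(b))=t^*(1\otimes b)W\xi=b\,t^*W\xi. \]
By Lemma~\ref{lem:hat}, $\alpha=W^*t$ lies in $\mf n_{\varphi^{-1}}$ with $\hat\alpha=t$. In particular $\alpha\in S$.
\end{proof}

Because $e$ commutes with $1\otimes M$ and $M'\otimes1$, and \eqref{eq:W} determines $W\xi$, we have
\begin{equation}\label{eq:Wprops}
eW=W,\qquad Wy=(y\otimes1)W\quad(y\in M').
\end{equation}

\begin{remark}
Complete boundedness of $\hat\alpha\mapsto\alpha$, the main step in the proof in \cite{Daws}, is now a consequence, as this map is left multiplication by $W^*$. Moreover $\|W\xi\|=\|u_\xi^*W\xi\|\leq\|W^*u_\xi\|\,\|\xi\|$. So its norm and its completely bounded norm both equal $\|W\|=\|(\id\otimes\varphi')(e)\|^{1/2}$.
\end{remark}

\subsection{Kraus operators}

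For integrable $e$, the \emph{quantum adjacency operator} is the normal completely positive map
\[ A(x)=W^*(1\otimes x)W\qquad(x\in M). \]
By \eqref{eq:Wprops}, $A(x)$ commutes with $M'$, and so lies in $M$.

Let us check that this is the map $A_{e,e}$ of \cite[Section~6]{Daws}. Under our identifications, $A_{e,e}$ is defined by the same formula, with $W$ replaced by the operator $\Lambda(c)\mapsto\Lambda_{\varphi\otimes\varphi'}(e(c\otimes1))$, for $c\in\mf n_\varphi$. Apply the first identity in (B) to the weight $\varphi\otimes\varphi'$, whose modular conjugation is $J\otimes J$. For $y\in\mf n_{\varphi'}$ and $b\in\mf n_\varphi$ it gives
\[ (y\otimes b)\Lambda_{\varphi\otimes\varphi'}(e(c\otimes1))
=e(c\Lambda'(y)\otimes\Lambda(b))=(y\otimes1)e(\Lambda(c)\otimes\Lambda(b))=(y\otimes b)W\Lambda(c). \]
By weak$^*$-density of $\mf n_\varphi$ and $\mf n_{\varphi'}$ that operator is $W$, and so $A_{e,e}=A$.

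An \emph{orthogonal basis} of $eE$ is a family of partial isometries $t_i\in eE$ with mutually orthogonal images, such that $t=\sum_it_it_i^*t$ for all $t\in eE$. Taking $t=eL_\xi$ shows that $\sum_it_it_i^*=e$ strongly.

\begin{theorem}\label{thm:kraus}
Let $e$ be integrable, and let $(t_i)$ be an orthogonal basis of $eE$. Then $\alpha_i=W^*t_i$ lies in $S$, with $\hat\alpha_i=t_i$, and
\[ A(x)=\sum_i\alpha_ix\alpha_i^*\qquad(x\in M), \]
the sum converging strongly and weak$^*$.
\end{theorem}
\begin{proof}
The first claims are part of Theorem~\ref{thm:main}. As $t_ix=(1\otimes x)t_i$ and $eW=W$,
\[ \sum_i\alpha_ix\alpha_i^*=W^*(1\otimes x)\Big(\sum_it_it_i^*\Big)W=W^*(1\otimes x)eW=A(x). \]
The convergence is strong, with bounded partial sums, and hence also weak$^*$.
\end{proof}

\subsection{Hilbert space operators}

\begin{theorem}\label{thm:generate}
Suppose that $(\id\otimes\varphi')(e)$ and $(\varphi\otimes\id)(e)$ are both bounded. Then $A(\mf n_\varphi)\subseteq\mf n_\varphi$, and $\Lambda(b)\mapsto\Lambda(A(b))$ extends to a bounded operator $A_0$, which belongs to $S$. Put $F=\lin\{\widehat{xA_0y}:x,y\in M'\}$. The images of the members of $F$ span a dense subspace of $V$, and $F$ is weak$^*$-dense in $eE$.
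\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} and \eqref{eq:Wprops} to $(M',\varphi')$ and the tensor flip of $e$, which lies in $M'\vnten M$. Flipping back, we obtain a bounded operator $Z\colon H\to H\otimes H$ with
\begin{equation}\label{eq:Z}
(y\otimes1)Z\eta=e(\Lambda'(y)\otimes\eta)\qquad(\eta\in H,\ y\in\mf n_{\varphi'}),
\end{equation}
and with $eZ=Z$ and $Zx=(1\otimes x)Z$ for $x\in M$. That is, $Z\in eE$. By Theorem~\ref{thm:main}, the operator $A_0=W^*Z$ lies in $S$, and $\widehat{A_0}=Z$. For $b\in\mf n_\varphi$ and $y\in\mf n_{\varphi'}$, equations \eqref{eq:Wprops}, \eqref{eq:Z} and \eqref{eq:W} give in turn
\[ yA_0\Lambda(b)=W^*(y\otimes1)Z\Lambda(b)=W^*e(\Lambda'(y)\otimes\Lambda(b))
=W^*(1\otimes b)W\Lambda'(y)=A(b)\Lambda'(y). \]
By (B), $A(b)\in\mf n_\varphi$ and $\Lambda(A(b))=A_0\Lambda(b)$.

By \eqref{eq:bimod}, $F=\lin\{(x\otimes1)Zy:x,y\in M'\}\subseteq eE$. By \eqref{eq:Z}, the images of its members include all the vectors $e(\Lambda'(y)\otimes\eta)$, and these span a dense subspace of $V$.

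The last step is a standard argument. For $r,s\in F$ and $t\in E$ we have $rs^*t\in FM'=F$. So $\mc K=\lin\{rs^*:r,s\in F\}$ is a $*$-algebra with $\mc KE\subseteq F$. A vector is annihilated by $\mc K$ exactly when it is annihilated by $s^*$ for all $s\in F$, that is, when it is orthogonal to $V$. By von Neumann's density theorem, $e$ lies in the weak$^*$-closure of $\mc K$. Hence $et$ lies in the weak$^*$-closure of $F$ for every $t\in E$.
\end{proof}

\begin{example}
Let $M=\ell^\infty(I)$ with counting measure, let $(\delta_i)$ be the standard basis of $H=\ell^2(I)$, and let $e$ be the indicator function of a relation $\sim$ on $I$. For $\xi=\delta_i$, the operator $h_\xi$ in \eqref{eq:polar} is the indicator function of $\{j:i\sim j\}$, so $\varphi'(h_\xi^2)$ is the out-degree of $i$. When in-degrees and out-degrees are bounded,
\[ W\delta_i=\sum_{j\,:\,i\sim j}\delta_i\otimes\delta_j,\qquad Z\delta_j=\sum_{i\,:\,i\sim j}\delta_i\otimes\delta_j. \]
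These are the two incidence matrices of the directed graph, and $A_0=W^*Z$ is the familiar factorisation of its adjacency matrix.
\end{example}

\end{document}
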